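\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sc}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\We}{\mathrm{We}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Well-posedness of the Doi-Edwards polymer model\\ for finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
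We study the Doi-Edwards model, without the independent alignment approximation, in a smooth bounded domain with the no-slip condition or on a torus. In dimensions two and three, a global weak solution exists for every initial velocity of finite energy and every measurable initial history of the polymer. In dimension two this solution is unique, although the stress is only bounded and the velocity is not known to be Lipschitz. Regular data give strong solutions, which are global in dimension two. In dimension three they persist under Serrin's condition, and they are global at small Reynolds number for every Weissenberg number.
\end{abstract}

\noindent\textbf{Key words.} Polymer, Doi-Edwards model, Navier-Stokes equations, weak solutions, uniqueness, no-slip condition.

\noindent\textbf{AMS subject classifications.} 35A01, 35A02, 35Q35, 76A10, 76D03.

\section{Introduction}

The Doi-Edwards model \cite{DE} is the basic molecular model for entangled polymers. Each chain diffuses in a tube which is deformed by the flow, and it retracts in this tube so as to keep its length. The Navier-Stokes equations are thereby coupled with an integral constitutive law whose memory kernel is itself an unknown.

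The configurational equation for a given velocity gradient is studied in \cite{CHP12,CH16}, and small shear flows under the independent alignment approximation in \cite{CHP14}. For the full coupled model, the closest work is that of L.~Chupin \cite{Ch}, which follows his work on prescribed kernels \cite{Ch14}. It concerns strong solutions on the torus: local existence, uniqueness, and global existence in dimension two. The data there have Sobolev regularity and the memory is bounded and decays exponentially. The case of a bounded domain is left as an open problem. W.~Luo and Z.~Yin \cite{LY} later obtained local solutions in Besov spaces on $\R^d$, which are global under smallness conditions. We know of no result on weak solutions, on domains with a boundary, or on large global solutions in dimension three.

We show that the model has the same basic theory as the Navier-Stokes equations. Precise versions of the next two statements are given in Theorems \ref{th:ex}, \ref{th:un} and \ref{th:reg}.

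\begin{theorem}
In a smooth bounded domain or on a torus, the Doi-Edwards model has a global weak solution for every square integrable initial velocity and every measurable initial history. In dimension two this solution is unique.
\end{theorem}

\begin{theorem}
For regular data the solution is strong for all time in dimension two. In dimension three it is strong as long as Serrin's condition holds, and for all time if the Reynolds number is small.
\end{theorem}

As in \cite{CM01,CM08,CS,Ch14,Ch}, the starting point is that the stress is bounded, so that $\nabla v$ fails to be bounded by a logarithm only. This is useful if perturbations of the constitutive law grow at a rate \emph{linear} in $|\nabla v|$. Because of the retraction term, a direct energy estimate gives a quadratic rate. Our main tool, Proposition \ref{prop:key}, gives the linear rate. It compares two chains after a change of the arc-length variable, and it uses the stochastic description of reptation \cite{DE,Ot}.

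The other arguments build on known ideas. Compactness is obtained by propagating a defect, following Lions and Masmoudi \cite{LM,Ma}. The uniqueness proof adapts Yudovich's argument \cite{Yu} to a Lagrangian comparison; see \cite{Co,DM} for such comparisons with Lipschitz velocities. It also uses time weights, as was done for inhomogeneous fluids in \cite{HSWZ}. To deal with the boundary we subtract the steady Stokes response to the stress, in the spirit of Hoff's effective flux \cite{Ho}.

Section \ref{sec:model} presents the model and Section \ref{sec:frame} the results. Section \ref{sec:prelim} contains the estimates on the constitutive law and on the Stokes problem. Existence, uniqueness and regularity are proved in Sections \ref{sec:ex}, \ref{sec:un} and \ref{sec:reg}. We end with some open problems.

\section{Governing equations}\label{sec:model}

\subsection{The system}

Let $d\in\{2,3\}$, and let $\Omega$ be a smooth bounded domain of $\R^d$ or a flat torus. The arc length is $s\in I=(-\frac12,\frac12)$ and the age is $T\ge0$. With $\mathrm d_t=\partial_t+v\cdot\nabla$ and $(\nabla v)_{ij}=\partial_jv_i$, the velocity $v(t,x)$, the deformation $G(t,T,x)$ and the kernel $K(t,T,x,s)$ satisfy
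\begin{subequations}\label{sys}
\begin{align}
&\mathrm d_tv+\nabla p-\nu\Delta v=\dv\sigma,\qquad \dv v=0,\label{sys:v}\\
&\sigma=\lambda\int_IS\,ds,\qquad S=\int_0^\infty\Sc(G)\,m(dT),\qquad m=-\partial_TK,\label{sys:S}\\
&\mathrm d_tG+\partial_TG=\nabla v\,G,\label{sys:G}\\
&\mathrm d_tK+\partial_TK+g\,\partial_sK-\partial_s^2K=0,\qquad g=\nabla v:\int_0^sS\,ds'.\label{sys:K}
\end{align}
\end{subequations}
This is the system of \cite{Ch}, with the matrices transposed and with time measured in units of the Weissenberg number $\We$. In terms of the Reynolds number $\Rey$ and the viscosity ratio $\omega\in(0,1)$, we have $\nu=(1-\omega)\We/\Rey$ and $\lambda=\omega\We^2/\Rey$. The strain function is
\begin{equation}\label{DEf}
\Sc(G)=\frac1{\langle|Ge|\rangle}\Big\langle\frac{Ge\otimes Ge}{|Ge|}\Big\rangle-\frac1d\Id,
\end{equation}
where $\langle\cdot\rangle$ is the average over unit vectors $e$. The denominator is a norm of $G$, and the other average is Lipschitz and homogeneous of degree one. Hence $|\Sc(G')-\Sc(G)|\le C|G'-G|/|G|$. The only properties that our theorems use are
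\begin{equation}\label{H}
\Sc(\Id)=0,\qquad|\Sc(G)|\le L,\qquad|\Sc(HG)-\Sc(G)|\le L|H-\Id|\qquad(G,H\in GL_d).
\end{equation}
Here $|\cdot|$ is the operator norm. These properties also hold if $G$ is replaced by its transpose in \eqref{DEf}, so the convention does not matter.

\subsection{Boundary and initial conditions}

We impose
\[
v|_{\partial\Omega}=0,\quad G|_{T=0}=\Id,\quad K|_{T=0}=1,\quad K|_{s=\pm1/2}=0,\quad (v,G,K)|_{t=0}=(v_0,G_0,K_0).
\]
On the torus the first condition is replaced by $\int_\Omega v=0$, which is no restriction by Galilean invariance.

\begin{remark}
As noted in \cite{LY}, the two conditions on $K$ do not match at $T=0$, $s=\pm\frac12$. In fact they force $m$ to be unbounded, even for a fluid at rest. Otherwise we would have $K\ge\frac12$ on $I$ for small $T$, against the Dirichlet condition. We therefore drop the bound on $m$ assumed in \cite{Ch} and treat $m$ as a measure in $T$. No estimate on the memory from \cite{Ch,LY} is used below.
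\end{remark}

\subsection{The constitutive law along a trajectory}

Along a fluid trajectory, $\mathrm d_t$ becomes $\partial_t$ and $\nabla v$ becomes a matrix $\kappa(t)$. We assume $\kappa\in L^2_{\rm loc}([0,\infty))$. Let $F(t,\rho)$ solve $\partial_tF=\kappa F$, $F(\rho,\rho)=\Id$. Then $G(t,T)=F(t,t-T)$ for $T\le t$, and $G(t,T)=F(t,0)G_0(T-t)$ for $T\ge t$. We define the \emph{state} of the polymer by
\begin{equation}\label{state}
\Sigma(t,s,H)=\int_0^\infty\Sc\big(HG(t,T)\big)\,m(t,dT,s),\qquad s\in I,\ H\in GL_d,
\end{equation}
and we set $\Sigma(t,s,H)=\Sc(H)$ for $s\notin I$. Thus $S=\Sigma(\cdot,\cdot,\Id)$ vanishes outside $I$. If $|S|\le L$, then $g=\kappa:\int_0^sS$ satisfies $|g|+|\partial_sg|\le C|\kappa|$ for $s\in\R$.

Given $(t,s)$ and a standard Brownian motion $B$, define the backward path $Y$ and its exit time $\tau$ by
\begin{equation}\label{Y}
Y_\rho=s-\int_\rho^tg(\rho',Y_{\rho'})\,d\rho'+\beta_\rho,\qquad\beta_\rho=\sqrt2B_{t-\rho},\qquad\tau=\sup\{\rho\in[0,t]:Y_\rho\notin I\},
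\end{equation}
with $\sup\emptyset=-\infty$. For fixed $t-T$, equation \eqref{sys:K} is a linear parabolic equation in $(t,s)$. By the Feynman-Kac formula its energy solution is $K=\Prob(\tau<t-T)$ for $T\le t$, and $K=\E[\one_{\tau<0}K_0(T-t,Y_0)]$ for $T\ge t$. Therefore
\begin{equation}\label{law}
\Sigma(t,s,H)=\E\Big[\one_{\tau<t_0}\Sigma\big(t_0,Y_{t_0},HF(t,t_0)\big)+\one_{\tau\ge t_0}\Sc\big(HF(t,\tau)\big)\Big]
\end{equation}
for $t_0=0$, and then for all $t_0\in[0,t]$ by the Markov property. So \eqref{sys:S}--\eqref{sys:K} reduce to the closed equation \eqref{Y}--\eqref{law}, in which $(G_0,K_0)$ enters only through $\Sigma(0)$.

\section{Mathematical framework, assumptions and main results}\label{sec:frame}

\subsection{Notations and classical results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $L^p_{\dv}$ for the solenoidal fields, $\mathbb P$ for the Leray projector and $A$ for the Stokes operator, with domain $D(A_q)$ in $L^q_{\dv}$. We set
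\[
\mathscr D^r_q=(L^q_{\dv},D(A_q))_{1-1/r,r},\qquad E(t)=L^r(0,t;D(A_q))\cap W^{1,r}(0,t;L^q)\subset C([0,t];\mathscr D^r_q).
\]
On the torus, a subscript $0$ in $W^{1,p}_0$ means zero mean. Besides the Leray-Hopf theory \cite{So}, we use the following results, in which all exponents lie in $(1,\infty)$.

\begin{itemize}
\item[(T1)] \cite{DL,CD} A divergence-free field $v\in L^2(0,t;H^1_0)$ has a unique measure-preserving flow $X(t,a)$, which is invertible almost everywhere. If such fields $v^n$ converge to $v$ in $L^1$, then $X^n(t)\to X(t)$ in measure for each $t$.
\item[(T2)] \cite{Ga,GM} The solution of $-\Delta z+\nabla\pi=f$, $\dv z=h$, $z\in W_0^{1,p}$, $\int\pi=0$, satisfies $\|z\|_{W^{k+1,p}}+\|\pi\|_{W^{k,p}}\le C(\|f\|_{W^{k-1,p}}+\|h\|_{W^{k,p}})$ for $k=0,1$. If $f$ and $h$ vanish on $\Omega\cap B_R$, with $R$ small, the oscillation of $(\nabla z,\pi)$ on the concentric set $\Omega\cap B_\rho$, $\rho\le R/2$, is at most $C(\rho/R)^{1/2}R^{-d/2}\|(\nabla z,\pi)\|_2$.
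\item[(T3)] \cite{Gi,GS} The solution of $\partial_tu+\nu Au=\mathbb Pf$ satisfies $\|u\|_{E(t)}\le C(\|u(0)\|_{\mathscr D^r_q}+\|f\|_{L^r(0,t;L^q)})$. For $p\le q$ we have $\|e^{-tA}\mathbb P\dv f\|_q\le Ce^{-ct}t^{-\frac12-\frac d2(\frac1p-\frac1q)}\|f\|_p$.
\item[(T4)] \cite{Ha} A function $f\in L^q$ belongs to $W^{1,q}$ if and only if $|f(x)-f(x')|\le|x-x'|(\mathfrak g(x)+\mathfrak g(x'))$ outside a null set, for some $\mathfrak g\in L^q$. The least norm $\|\mathfrak g\|_q$ is comparable to $\|\nabla f\|_q$.
\item[(T5)] \cite{FS} The maximal operator in the time variable is bounded on $L^r(\R;L^p(\Omega))$.
\end{itemize}

\subsection{Assumptions}

We only assume that $G_0$ and $K_0$ are Borel functions, that $G_0$ is invertible, and that $T\mapsto K_0\in[0,1]$ is nonincreasing, right continuous and equal to $1$ at $T=0$. By \eqref{H}, the state $\Sigma_0(x)$ given by \eqref{state} then belongs to the set $\mathcal A$ of Borel functions on $I\times GL_d$ such that
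\[
|\Sigma(s,H)|\le L,\qquad|\Sigma(s,H'H)-\Sigma(s,H)|\le L|H'-\Id|.
\]
We call \emph{initial state} any Borel function $\Sigma_0(x,s,H)$ with $\Sigma_0(x)\in\mathcal A$ for all $x$. We set
\[
\chi(H)=|H|\,|H^{-1}|,\qquad\|\Sigma\|=\sup_H\chi(H)^{-1}\|\Sigma(\cdot,H)\|_{L^1(I)} .
\]
For $\kappa\in L^2_{\rm loc}$ and $\Sigma(0)\in\mathcal A$, the law \eqref{law} has a unique solution (Proposition \ref{prop:law}). We write $\bar S(t)=\int_IS(t,s)\,ds$. Given a field $v$ as in (T1), we define $\sigma[v](t,X(t,a))=\lambda\bar S(t)$, where $\bar S$ is computed from $\kappa(t)=\nabla v(t,X(t,a))$ and $\Sigma_0(a)$. This makes sense for almost every $a$. We have $|\sigma[v]|\le\lambda L$, and $\sigma[v](t)$ depends only on $v|_{(0,t)}$.

\begin{definition}
A \emph{weak solution} of \eqref{sys} is a Leray-Hopf solution $v$ of \eqref{sys:v} with $\sigma=\sigma[v]$. That is, $v\in L^\infty_{\rm loc}(L^2_{\dv})\cap L^2_{\rm loc}(H^1_0)$ is weakly continuous in $L^2$, solves \eqref{sys:v} with $v(0)=v_0$, and satisfies
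\[
\tfrac12\|v(t)\|_2^2+\nu\int_0^t\|\nabla v\|_2^2\le\tfrac12\|v_0\|_2^2-\int_0^t\!\!\int_\Omega\sigma:\nabla v .
\]
It is \emph{strong} on $[0,t]$ if moreover $v\in E(t)$ and $\sigma\in L^\infty(0,t;W^{1,q})$.
\end{definition}

For strong solutions only, we need some regularity in $x$. Let $[\Sigma_0]_q$ be the infimum of $\|\mathfrak g\|_q$ over the functions $\mathfrak g$ such that, outside a null set,
\[
\|\Sigma_0(x)-\Sigma_0(x')\|\le|x-x'|\big(\mathfrak g(x)+\mathfrak g(x')\big).
\]
A fluid which has always been at rest has $\Sigma_0=\Sc(H)$, so $[\Sigma_0]_q=0$. For the function \eqref{DEf} we have $|\Sc(HG')-\Sc(HG)|\le C\chi(H)|G'-G|/|G|$. By the maximal function inequality, $[\Sigma_0]_q$ is then finite as soon as
\[
\inf\det G_0>0,\qquad G_0\in L^\infty_TW^{1,q}_x,\qquad m_0\in L^1_TL^\infty_xL^1_s,\qquad\nabla m_0\in L^1_TL^q_xL^1_s .
\]
These conditions are weaker than those of \cite{Ch}.

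\subsection{Main results}

\begin{theorem}[existence]\label{th:ex}
Let $d\in\{2,3\}$. For every $v_0\in L^2_{\dv}$ and every initial state $\Sigma_0$, there is a weak solution on $[0,\infty)$.
\end{theorem}

\begin{theorem}[uniqueness]\label{th:un}
If $d=2$, the weak solution is unique, for every $v_0\in L^2_{\dv}$ and every initial state $\Sigma_0$.
\end{theorem}

\begin{theorem}[regularity]\label{th:reg}
Let $2\le r<\infty$, $d<q<\infty$, $v_0\in\mathscr D^r_q$ and $[\Sigma_0]_q<\infty$. There is a maximal time $t^\star\in(0,\infty]$ and a solution which is strong on $[0,t]$ for all $t<t^\star$. Every weak solution coincides with it on $[0,t^\star)$. Moreover:
\begin{enumerate}
\item[(i)] if $d=2$, then $t^\star=\infty$;
\item[(ii)] if $d=3$ and $t^\star<\infty$, then $v\notin L^n(0,t^\star;L^p)$ whenever $\frac2n+\frac3p=1$, $3<p<\infty$;
\item[(iii)] if $d=3$ and $\nu^{-1}\|v_0\|_q+\nu^{-2}\lambda\le c(\Omega,q,L)$, then $t^\star=\infty$.
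\end{enumerate}
\end{theorem}

In the variables of \cite{Ch}, the condition in (iii) reads $\Rey\,\big(\frac{\|v_0\|_q}{1-\omega}+\frac\omega{(1-\omega)^2}\big)\le c$. It involves neither $\We$ nor the initial history.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{ss:law}--\ref{ss:time} we work on one trajectory, and $C$ depends only on $d$ and $L$. We use three elementary facts. First, for each path of the noise,
\begin{equation}\label{slope}
s\mapsto Y_\rho\ \text{ is an increasing bijection of $\R$, with slopes between }e^{\pm C\int_\rho^t|\kappa|}.
\end{equation}
Second, for $\Sigma\in\mathcal A$, and in particular for $\Sc$,
\begin{equation}\label{conj}
|\Sigma(s,HG')-\Sigma(s,HG)|\le L\chi(H)|G'G^{-1}-\Id| .
\end{equation}
Third, for two matrices $\kappa_1,\kappa_2$, the product $M=F_2F_1^{-1}$ solves $\partial_tM=\kappa_2M-M\kappa_1$. Hence
\begin{equation}\label{FF}
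|F_2(t,\rho)F_1(t,\rho)^{-1}-\Id|\le\int_\rho^te^{\int_{\rho'}^t(|\kappa_1|+|\kappa_2|)}\,|\kappa_1-\kappa_2|(\rho')\,d\rho' .
\end{equation}

\subsection{Solvability of the constitutive law}\label{ss:law}

\begin{proposition}\label{prop:law}
For $\kappa\in L^2_{\rm loc}$ and $\Sigma(0)\in\mathcal A$, equation \eqref{Y}--\eqref{law} has a unique solution with values in $\mathcal A$. If $t+\|\kappa_i\|_{L^2(0,t)}\le R$ for $i=1,2$, then
\begin{equation}\label{crude}
\|\Sigma_1(t)-\Sigma_2(t)\|\le C_R\big(\|\Sigma_1(0)-\Sigma_2(0)\|+\|\kappa_1-\kappa_2\|_{L^2(0,t)}\big).
\end{equation}
\end{proposition}

\begin{proof}
Given $\hat S_i$ with $|\hat S_i|\le L$, put $g_i=\kappa_i:\int_0^s\hat S_i$ and define $\Sigma_i(t)$ by \eqref{law} with $t_0=0$. It belongs to $\mathcal A$. By Girsanov's theorem and Pinsker's inequality, the laws of the two paths issued from $(t,s)$ differ in total variation by at most $C\|g_1-g_2\|_{L^2(0,t;L^\infty)}$. Also
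\[
\|g_1-g_2\|_{L^\infty}\le C|\kappa_1-\kappa_2|+C|\kappa_1|\,\|\hat S_1-\hat S_2\|_{L^1}.
\]
For a fixed path, the change of $F$ is controlled by \eqref{conj} and \eqref{FF}, and the change of $\Sigma(0)$ by \eqref{slope}. Therefore
\[
\|\Sigma_1(t)-\Sigma_2(t)\|^2\le C_R\big(\|\Sigma_1(0)-\Sigma_2(0)\|^2+\|\kappa_1-\kappa_2\|^2_{L^2(0,t)}\big)+C\int_0^t|\kappa_1|^2\|\hat S_1-\hat S_2\|_{L^1}^2 .
\]
The Picard iteration for $\hat S\mapsto\Sigma(\cdot,\cdot,\Id)$ thus converges, and Gronwall's lemma gives \eqref{crude}. The iteration also shows that the solution depends measurably on parameters.
\end{proof}

\subsection{Regularity along the chain}

Assume $\int_{t_0}^t|\kappa|\le1$, and set
\[
\tilde H=HF(t,t_0),\qquad f=\Sigma(t_0,\cdot,\tilde H)-\Sc(\tilde H),\qquad\psi(\rho)=-\partial_\rho\Sc(HF(t,\rho)).
\]
Then $|f|\le2L$, and $\int_{t_0}^t|\psi|\le C\chi(H)$ by \eqref{conj}. Formula \eqref{law} becomes
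\begin{equation}\label{law2}
\Sigma(t,s,H)=\Sc(H)+\E\Big[\one_{\tau<t_0}f(Y_{t_0})+\int_{t_0}^t\one_{\tau<\rho}\,\psi(\rho)\,d\rho\Big].
\end{equation}
Note that $\tau<\rho$ means that $Y$ stays in $I$ during $[\rho,t]$.

\begin{lemma}\label{lem:mod}
Let $0<\ell\le t$ and $\int_{t-\ell}^t|\kappa|\le1$. For each $H$ there is a nondecreasing function $V$ on $\R$, of total increase at most $C\chi(H)$, such that
\[
|\Sigma(t,s,H)-\Sigma(t,s',H)|\le C\ell^{-1/2}|s-s'|+|V(s)-V(s')|.
\]
\end{lemma}

\begin{proof}
Take $t_0=t-\ell$ and $s<s'$. Let the paths $Y$ and $Y'$ issued from $s$ and $s'$ run independently until they meet, and together afterwards. Then $Y\le Y'$. Before they meet, $e^{-C\int_\rho^t|\kappa|}(Y'_\rho-Y_\rho)$ is at most $s'-s$ plus a Gaussian martingale in the variable $t-\rho$, whose variance at $\rho=t_0$ is at least $c\ell$. By the reflection principle, $\Prob(Y_{t_0}\ne Y'_{t_0})\le C\ell^{-1/2}(s'-s)$.

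The function
\[
P_\rho(s)=\Prob\big(\max_{[\rho,t]}Y\ge\tfrac12\big)-\Prob\big(\min_{[\rho,t]}Y\le-\tfrac12\big)
\]
is nondecreasing, with values in $[-1,1]$. Since $Y\le Y'$, the probability that exactly one path stays in $I$ during $[\rho,t]$ is at most $P_\rho(s')-P_\rho(s)$. The lemma follows from \eqref{law2} with $V=2LP_{t_0}+\int_{t_0}^tP_\rho|\psi(\rho)|\,d\rho$.
\end{proof}

\subsection{A stability estimate with linear growth rate}

The constant in \eqref{crude} grows like $\exp(C\int|\kappa|^2)$. The next result replaces this by a fixed factor $\Lambda=2^{1/4}$ for each time step on which $\int|\kappa|$ is small.

\begin{proposition}\label{prop:key}
There is $\epsilon_0=\epsilon_0(d,L)\in(0,1]$ with the following property. Let $J_k=[t_k,t_{k+1}]\subset[0,\infty)$ be consecutive intervals of lengths $\ell_k\le2\ell_{k-1}$, such that $\int_{J_k}|\kappa_i|\le\epsilon_0$ for $i=1,2$. Let $t\in J_n$ and $\Delta_k=\int_{J_k\cap[0,t]}|\kappa_1-\kappa_2|$.
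\begin{enumerate}
\item[(i)] If the indices range over $-1\le k\le n$, with $n\ge0$, then
\[
|\bar S_1(t)-\bar S_2(t)|\le C\Lambda^n\|\Sigma_1(t_0)-\Sigma_2(t_0)\|+C\sum_{k=0}^n\Lambda^{n-k}\Delta_k .
\]
\item[(ii)] If they range over $-\infty<k\le n$, with $t_k\to0$ as $k\to-\infty$, and if $\Sigma_1(0)=\Sigma_2(0)$, then
\[
|\bar S_1(t)-\bar S_2(t)|\le C\sum_{k\le n}\Lambda^{n-k}\Delta_k .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: change of arc length.} Let $\phi_i(t,\cdot)$ be the flow of $g_i$ on $\R$, starting at time $t_0$. Set
\[
\Theta_t=\phi_2(t)\circ\phi_1(t)^{-1},\qquad\theta_t(s)=\Theta_t(s)-s,\qquad\gamma_t(s)=g_2(t,\Theta_t(s))-g_1(t,s),
\]
\[
\vartheta(t)=\|\theta_t'\|_{L^1(\R)},\qquad\eta(t)=\sup_H\chi(H)^{-1}\|\Sigma_2(t,\Theta_t(\cdot),H)-\Sigma_1(t,\cdot,H)\|_{L^1(\R)} .
\]
The map $\Theta_t$ is increasing and bi-Lipschitz. Since $g_i(t,0)=0$, the functions $\theta_t$ and $\gamma_t$ vanish at $s=0$. In particular $|\theta_t|\le\vartheta(t)$. We have
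\begin{equation}\label{theta}
\frac d{dt}\,\theta_t(\phi_1(t,\xi))=\gamma_t(\phi_1(t,\xi)).
\end{equation}
Total variation is invariant under increasing changes of variable. So, for $t\in J_k$,
\[
\sup_{[t_k,t]}\vartheta\le\mathcal N:=\vartheta(t_k)+\int_{t_k}^t\|\gamma_\rho'\|_{L^1}\,d\rho .
\]
As $\|\gamma_t'\|_{L^1}\le C(|\kappa_1|+|\kappa_2|)$, both $\vartheta$ and $\eta$ are locally bounded. From
\[
\gamma'=\kappa_2:(S_2\circ\Theta)\,\theta'+\kappa_2:(S_2\circ\Theta-S_1)+(\kappa_2-\kappa_1):S_1,\qquad\bar S_2=\int_\R(S_2\circ\Theta)(1+\theta'),
\]
we get
\begin{equation}\label{gamma}
\|\gamma'\|_{L^1}\le C|\kappa_1-\kappa_2|+C|\kappa_2|(\eta+\vartheta),\qquad|\bar S_1-\bar S_2|\le\eta+L\vartheta .
\end{equation}

\textbf{Step 2: comparison of the paths.} Fix $k\ge0$ and $t\in J_k$. Let $Y^1$ be the path of $g_1$ issued from $(t,s)$, and $Y^2$ the path of $g_2$ issued from $(t,\Theta_t(s))$, with the same noise. Let $\bar Y$ be the path of $g_1$ issued from $(t,s)$ without noise. With $\beta^*=\max_{[t_k,t]}|\beta|$, Gronwall's lemma gives $|Y^1-\bar Y|\le C\beta^*$ on $[t_k,t]$.

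Set $W_\rho=Y^2_\rho-\Theta_\rho(Y^1_\rho)$. By \eqref{Y} and \eqref{theta},
\[
Y^2_\rho-Y^1_\rho=\theta_t(s)-\int_\rho^t\big(\gamma(Y^1)+O(|\kappa_2||W|)\big),\qquad\theta_\rho(\bar Y_\rho)=\theta_t(s)-\int_\rho^t\gamma(\bar Y).
\]
Subtracting these identities, we find $|W_\rho|\le\mathfrak a_\rho+C\int_\rho^t|\kappa_2||W|$, where
\[
\mathfrak a_\rho=\int_{|\xi|\le C\beta^*}\Big(|\theta'_\rho(\bar Y_\rho+\xi)|+\int_{t_k}^t|\gamma'_{\rho'}(\bar Y_{\rho'}+\xi)|\,d\rho'\Big)d\xi .
\]
Clearly $\mathfrak a_\rho\le2\mathcal N$. By \eqref{slope} applied to $\bar Y$, we also have $\int_\R\mathfrak a_\rho\,ds\le C\beta^*\mathcal N$. Gronwall's lemma gives $|W_\rho|\le\mathfrak a_\rho+C\int_\rho^t|\kappa_2|\mathfrak a$. Hence, for $\rho\in[t_k,t]$,
\begin{equation}\label{W}
|Y^2_\rho-Y^1_\rho|+|\Theta_\rho(Y^1_\rho)-Y^1_\rho|\le C\mathcal N,\qquad\int_\R|W_\rho|\,ds\le C\beta^*\mathcal N .
\end{equation}

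\textbf{Step 3: comparison of the states.} Let $\Delta=\int_{t_k}^t|\kappa_1-\kappa_2|\le2$. We claim that
\begin{equation}\label{eta}
\eta(t)\le e^{C\epsilon_0}\eta(t_k)+C\mathcal N+C\Delta .
\end{equation}
Write \eqref{law} for both states, with initial time $t_k$. In the formula for $\Sigma_2(t,\Theta_t(s),H)$ we first replace $F_2$ by $F_1$. By \eqref{conj} and \eqref{FF}, the error is at most $C\chi(H)\Delta$. It vanishes outside $\Theta_t^{-1}(I)$, a set of measure at most $1+2\mathcal N$. Its integral is therefore at most $C\chi(H)(\Delta+\mathcal N)$.

Both formulas now have the form \eqref{law2}, with the same $\tilde H$ and $\psi$. Their difference is at most the expectation of
\[
|f_2(Y^2_{t_k})-f_1(Y^1_{t_k})|+2L|\one_{\tau_1<t_k}-\one_{\tau_2<t_k}|+\int_{t_k}^t|\one_{\tau_1<\rho}-\one_{\tau_2<\rho}|\,|\psi(\rho)|\,d\rho .
\]
Suppose that exactly one of the two paths stays in $I$ during $[\rho,t]$. By \eqref{W}, either $\max_{[\rho,t]}Y^1$ is within $C\mathcal N$ of $\frac12$, or $\min_{[\rho,t]}Y^1$ is within $C\mathcal N$ of $-\frac12$. By \eqref{slope}, this maximum and this minimum are increasing functions of $s$ with slopes at least $c$. So these values of $s$ form a set of measure at most $C\mathcal N$, and the last two terms contribute at most $C\chi(H)\mathcal N$.

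For the first term we apply Lemma \ref{lem:mod} to $\Sigma_2(t_k,\cdot,\tilde H)$, on the interval $J_{k-1}$. With all quantities taken at time $t_k$, \eqref{W} gives
\[
|f_2(Y^2)-f_1(Y^1)|\le|f_2(\Theta(Y^1))-f_1(Y^1)|+C\ell_{k-1}^{-1/2}|W|+V(Y^1+C\mathcal N)-V(Y^1-C\mathcal N).
\]
We integrate in $s$, using \eqref{slope} and $\chi(\tilde H)\le e^{2\epsilon_0}\chi(H)$. The three terms give at most
\[
e^{C\epsilon_0}\chi(H)\eta(t_k),\qquad C\ell_{k-1}^{-1/2}\beta^*\mathcal N,\qquad C\chi(H)\mathcal N .
\]
Since $\E\beta^*\le C\ell_k^{1/2}\le C\ell_{k-1}^{1/2}$, this proves \eqref{eta}.

\textbf{Step 4: iteration.} Let $y=\vartheta+\sqrt{\epsilon_0}\,\eta$ and $y^*=\sup_{[t_k,t]}y$. By \eqref{gamma}, $\mathcal N\le\vartheta(t_k)+C\Delta+C\sqrt{\epsilon_0}\,y^*$. Together with \eqref{eta}, this gives
\[
y^*\le(1+C\sqrt{\epsilon_0})\,y(t_k)+C\Delta+C\sqrt{\epsilon_0}\,y^* .
\]
We fix $\epsilon_0$ so small that $y^*\le\Lambda y(t_k)+C\Delta$. As $\vartheta(t_0)=0$ and $\eta(t_0)=\|\Sigma_1(t_0)-\Sigma_2(t_0)\|$, induction on $k$ and \eqref{gamma} give (i).

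For (ii), replace $\kappa_2$ by $\kappa_1$ on $[0,t_j]$ and apply (i) from time $t_j$. Then let $j\to-\infty$, using \eqref{crude}.
\end{proof}

For $h>0$, we call \emph{partition of step $h$} the one given by
\begin{equation}\label{part}
t_k=2^kh\quad(k\le0),\qquad t_k=(k+1)h\quad(k\ge0).
\end{equation}
Its lengths are $\ell_k=2^{\min(k,0)}h\le t_k$.

\begin{corollary}\label{cor:one}
If $\Sigma_1(0)=\Sigma_2(0)$ and $t+\|\kappa_1\|_{L^{3/2}(0,t)}\le R$, then
\[
|\bar S_1(t)-\bar S_2(t)|\le C_R\|\kappa_1-\kappa_2\|_{L^{3/2}(0,t)} ,
\]
where $C_R$ does not depend on $\kappa_2$.
\end{corollary}

\begin{proof}
Since $|\bar S_i|\le L$, we may assume $\|\kappa_1-\kappa_2\|_{L^{3/2}(0,t)}\le1$. Set $\kappa_i=0$ after time $t$. Proposition \ref{prop:key}(ii) applies to the partition of step $h=(\epsilon_0/(R+1))^3$. We have $\Delta_k\le\ell_k^{1/3}\|\kappa_1-\kappa_2\|_{L^{3/2}}$, and the series converges because $\Lambda<2^{1/3}$.
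\end{proof}

\subsection{Regularity in time}\label{ss:time}

\begin{lemma}\label{lem:time}
We have $\bar S\in H^1_{\rm loc}(0,\infty)$ and
\[
\Big|\frac{d\bar S}{dt}\Big|\le C\kappa^*(t),\qquad\text{where}\quad\kappa^*(t)=1+t^{-1/2}+\sup_{0<\ell\le t/2}\frac1\ell\int_{t-\ell}^t|\kappa| .
\]
\end{lemma}

\begin{proof}
For $\xi,\mu>0$, the process $\xi+\mu\rho+\sqrt2B_\rho$ never vanishes with probability $1-e^{-\mu\xi}$. The density of its first zero is at most $C\xi\rho^{-3/2}$. So it stays positive up to time $\ell$ with probability at most $C\xi(\ell^{-1/2}+\mu)$.

Let $s\in I$, $\xi=\mathrm{dist}(s,\partial I)$ and $\kappa^*=\kappa^*(t)$. By comparison, $\Prob(t-\tau>\ell)\le C\xi(\ell^{-1/2}+\kappa^*)$ for $\ell\le t/2$. When $t-\tau\le t/2$, we have $|\Sc(F(t,\tau))|\le C\min(1,\kappa^*(t-\tau))$. Hence \eqref{law} gives
\[
|S(t,s)|\le C\kappa^*\int_0^{\min(t/2,1/\kappa^*)}\Prob(t-\tau>\ell)\,d\ell+C\,\Prob(t-\tau>t/2)\le C\kappa^*\xi .
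\]

Now let $\alpha=\int_t^{t+\ell}|\kappa|$. For small $\ell$ we have $\alpha\le\sqrt\ell$, locally uniformly in $t$. Applying \eqref{law} between $t$ and $t+\ell$, we get
\[
\bar S(t+\ell)=\E\int_I\one_{\tau<t}\,S(t,Y_t)\,ds+O(\alpha).
\]
We change variables from $s$ to $Y_t$, with Jacobian $1+O(\alpha)$. The image of $\{\tau<t\}$ contains every point of $I$ at distance more than $C\alpha+2\beta^*$ from $\partial I$, where $\beta^*=\max_{[t,t+\ell]}|\beta|$. Therefore
\[
|\bar S(t+\ell)-\bar S(t)|\le C\alpha+C\kappa^*(t)\,\E(\alpha+\beta^*)^2\le C\alpha+C\kappa^*(t)\,\ell .
\]
The lemma follows, because $\kappa^*\in L^2_{\rm loc}(0,\infty)$ and $|\kappa|\le\kappa^*$ almost everywhere.
\end{proof}

\subsection{The steady Stokes response to the stress}

For $|\sigma|\le\lambda L$, let $z=\mathcal Z\sigma$ and $\pi$ solve
\[
-\nu\Delta z+\nabla\pi=\dv\sigma,\qquad\dv z=0,\qquad z\in H^1_0,\qquad\textstyle\int\pi=0 .
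\]

\begin{lemma}\label{lem:z}
With constants depending only on $\Omega,\nu,\lambda,L$ and the exponents, we have
\begin{equation}\label{exp}
\int_\Omega e^{c(|\nabla z|+|\pi|)}\le C,\qquad\|\nabla z\|_\infty\le C\log(e+\|\sigma\|_{W^{1,q}})\quad(q>d).
\end{equation}
Let $\sigma=\sigma[v]$, and let $\kappa^*(t,a)$ be associated with the trajectory $X(\cdot,a)$. For $1<p<\infty$ and $t>0$,
\begin{equation}\label{zt}
\|\partial_tz\|_p\le C\|v\|_p+C\|\kappa^*\|_p
\end{equation}
whenever the right-hand side is locally integrable in time. If $d=2$, we may replace $\|\kappa^*\|_p$ by $\|\kappa^*\|_2$.
\end{lemma}

\begin{proof}
Fix a small ball $B_\rho$ centred in $\bar\Omega$. Split $\sigma$ into its restrictions to $B_{2\rho}$, to the dyadic annuli $B_{2R}\setminus B_R$ up to a fixed radius, and to the remaining set. By (T2), the first piece contributes at most $C$ to the mean oscillation of $(\nabla z,\pi)$ on $\Omega\cap B_\rho$. Each other piece contributes at most $C(\rho/R)^{1/2}$. So $(\nabla z,\pi)$ is bounded in $BMO(\Omega)$, and the John-Nirenberg inequality gives the first estimate.

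By (T2) and Morrey's inequality, $|\nabla z|\ge\|\nabla z\|_\infty-1$ on a set of measure at least $c(e+\|\sigma\|_{W^{1,q}})^{-C}$. The second estimate thus follows from the first.

For a smooth field $f$, let $\nu A\psi=\mathbb Pf$. Then $\int z\cdot f=-\int\sigma:\nabla\psi=-\lambda\int\bar S(t,a):\nabla\psi(X(t,a))\,da$. By Lemma \ref{lem:time}, the time derivative of this quantity is bounded by $C\int\kappa^*|\nabla\psi\circ X|+C\int|v||\nabla^2\psi|$. We conclude by (T2) and duality. When $d=2$ we use $W^{1,p'}\subset L^2$.
\end{proof}

\section{Proof of the existence result: Theorem \ref{th:ex}}\label{sec:ex}

\subsection{A delayed system}

Let $v^n$ be a Leray-Hopf solution of \eqref{sys:v} with the stress
\begin{equation}\label{delay}
\sigma^n(t)=0\quad(t\le1/n),\qquad\sigma^n(t)=\sigma[v^n](t-1/n)\quad(t>1/n).
\end{equation}
It is constructed on successive intervals of length $1/n$, on each of which the force is already known.

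We work on $Q=(0,t_1)\times\Omega$ with $t_1$ arbitrary; a diagonal extraction gives a solution on $[0,\infty)$. Since $|\sigma^n|\le\lambda L$, the sequence $v^n$ is bounded in $L^\infty L^2\cap L^2H^1$. By the Aubin-Lions lemma, along a subsequence $v^n\to v$ in $L^3(Q)$ and $\sigma^n\rightharpoonup\bar\sigma$. The limit $v$ solves \eqref{sys:v} with the stress $\bar\sigma$.

Let $\sigma=\sigma[v]$ and $p=3/2$. After a further extraction,
\[
|\nabla(v^n-v)|^p\rightharpoonup\mathfrak e\quad\text{in }L^{4/3}(Q),\qquad|\sigma[v^n]-\sigma|^p\rightharpoonup\mu\quad\text{weakly-}*\text{ in }L^\infty(Q).
\]
Translations by $1/n$ do not change weak limits, so $|\sigma^n-\sigma|^p\rightharpoonup\mu$ as well. It suffices to prove that $\mu=0$. Indeed, $\sigma^n\to\sigma$ strongly in that case, and the energy inequality passes to the limit.

\subsection{Control of the velocity defect}

We claim that $\mathfrak e\le C\mu$ almost everywhere. Set $f^n=\sigma^n-\bar\sigma-(v^n\otimes v^n-v\otimes v)$ and $\omega^n=\curl(v^n-v)$. Then $(\partial_t-\nu\Delta)\omega^n=\curl\dv f^n$. For $0\le\zeta\in C_c^\infty(Q)$ with small support,
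\[
(\partial_t-\nu\Delta)(\zeta\omega^n)=\curl\dv(\zeta f^n)+h_0^n+\dv h_1^n .
\]
Here $h_0^n$ and $h_1^n$ are supported in $\operatorname{supp}\zeta$ and tend weakly to $0$ in $L^p$. Convolution with the heat kernel, or with its gradient, is locally compact on $L^p$. The second derivatives of the heat kernel define a bounded operator on $L^p$. Hence $\|\zeta\omega^n\|_{L^p(Q)}\le C\|\zeta f^n\|_{L^p(Q)}+o(1)$.

Now use the div-curl estimate for $\zeta(v^n-v)$ and the convergence of $v^n$ in $L^3$. We obtain
\[
\int\zeta^p\mathfrak e\le C\limsup\int\zeta^p|\sigma^n-\bar\sigma|^p\le C\int\zeta^p\mu .
\]
The last step uses $\|\zeta(\bar\sigma-\sigma)\|_{L^p}\le\liminf\|\zeta(\sigma^n-\sigma)\|_{L^p}$. The constant does not depend on $\zeta$, so the claim is proved.

\subsection{Control of the stress defect}

Apply Corollary \ref{cor:one} with $\kappa_1=\nabla v\circ X$ and $\kappa_2=\nabla v^n\circ X^n$. For almost every $a$,
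\begin{equation}\label{defect}
|\sigma[v^n]\circ X^n-\sigma\circ X|^p(t,a)\le C(a)\int_0^t|\nabla v^n\circ X^n-\nabla v\circ X|^p(\rho,a)\,d\rho ,
\end{equation}
where $C(a)$ is finite and \emph{independent of $n$}.

By (T1), composition with $X^n$ converges strongly, on $L^j(Q)$ for $j<\infty$, to composition with $X$. The same holds for the inverses, since these operators are invertible isometries. So we may replace $\sigma\circ X$ and $\nabla v\circ X$ in \eqref{defect} by $\sigma\circ X^n$ and $\nabla v\circ X^n$, with an error which tends to $0$ in $L^1$ on each set $\{C(a)\le R\}$. By duality, $f^n\rightharpoonup f$ in $L^{4/3}$ implies $f^n\circ X^n\rightharpoonup f\circ X$. Passing to the weak limit on these sets, we find
\[
(\mu\circ X)(t,a)\le C(a)\int_0^t(\mathfrak e\circ X)(\rho,a)\,d\rho\le C\,C(a)\int_0^t(\mu\circ X)(\rho,a)\,d\rho .
\]
Gronwall's lemma, applied for each $a$, gives $\mu=0$. \qed

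\begin{remark}\label{rem:cont}
The same proof applies to a sequence of weak solutions whose data satisfy $v_0^n\to v_0$ in $L^2$ and $\|\Sigma_0^n(a)-\Sigma_0(a)\|\to0$ almost everywhere. By \eqref{crude}, this only adds the term $C(a)\|\Sigma_0^n(a)-\Sigma_0(a)\|^p$ to \eqref{defect}. Together with Theorem \ref{th:un}, this shows that in dimension two $v\in L^3(Q)$ and $\sigma\in L^2(Q)$ depend continuously on the data.
\end{remark}

\section{Proof of the uniqueness result: Theorem \ref{th:un}}\label{sec:un}

Here $d=2$. A weak solution belongs to $C_tL^2\cap L^4_tL^4$ and satisfies the energy equality. By \eqref{law}, it is also a weak solution after any time $t_0$, with the data $(v(t_0),\Sigma(t_0))$. So it suffices to show that two solutions with the same data agree on some interval $[0,t']$, $t'>0$.

\subsection{Additional bounds for the velocity}

Write $v=z+u$ with $z=\mathcal Z\sigma$. Then
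\begin{equation}\label{u}
\partial_tu+\nu Au+\mathbb P(v\cdot\nabla u)=\mathbb Pf,\qquad f=-\partial_tz-v\cdot\nabla z .
\end{equation}
Equivalently, for some pressure $\varpi$,
\begin{equation}\label{mom}
\partial_tv+v\cdot\nabla v+\nabla\varpi=\nu\Delta u=\dv(\nu\nabla v-\pi\Id+\sigma).
\end{equation}

\begin{lemma}\label{lem:v}
The function $t^{1/2}\|\nabla v\|_2$ is bounded on $(0,1)$. The following functions belong to $L^4(0,1)$:
\[
t\|\partial_tv\|_4,\qquad t\|\nabla\varpi\|_4,\qquad t^{1/2}\|\nabla v\|_4,\qquad t^{3/4}\|\nabla u\|_\infty .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:z} and (T5), $z$ is bounded in every $W^{1,p}$, $p<\infty$, and $t^{1/2}f\in L^2L^2$. Since $v\in L^4L^4$, the linear equation \eqref{u} has a unique solution in the energy class, starting from any positive time. Its Galerkin approximations satisfy
\[
\frac d{dt}\|\nabla u\|_2^2+\nu\|Au\|_2^2\le C\|v\|_4^4\|\nabla u\|_2^2+C\|f\|_2^2 .
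\]
We use the weight $t-t_0$ and let $t_0\to0$. This gives $\|\nabla v\|_2\le Ct^{-1/2}$ and $t^{1/2}u\in L^2H^2$. In particular $\|v\|_4\le Ct^{-1/4}$.

By (T5), $\|\kappa^*\|_{L^4(t_0,2t_0;L^2)}\le Ct_0^{-1/4}$ for $t_0\le\frac12$. With Lemma \ref{lem:z}, it follows that $t\partial_tz$ and $tf$ belong to $L^4L^4$. We shall use the inequalities
\begin{equation}\label{GN}
\|\nabla u\|_\infty\le C\|u\|_4^{1/4}\|u\|_{W^{2,4}}^{3/4},\qquad\|\nabla u\|_4\le C\|u\|_4^{1/2}\|u\|_{W^{2,4}}^{1/2}.
\end{equation}

Away from $t=0$ we have $v\in L^\infty L^{12}$ and $\nabla u\in L^3L^6$, so $v\cdot\nabla u\in L^3L^4$. By (T3), $u\in L^3W^{2,4}$ there. Then \eqref{GN} gives $v\cdot\nabla u\in L^4L^4$, and (T3) gives $u\in L^4W^{2,4}$, still away from $t=0$.

Now apply (T3) in $L^4L^4$ to $\hat u=(t-t_0)u$ on $(t_0,1)$. The source term is $u+(t-t_0)(f-v\cdot\nabla u)$. We have $u\in L^4L^4$ and
\[
(t-t_0)\|v\cdot\nabla u\|_4\le C\|u\|_4^{1/4}\|\hat u\|_{W^{2,4}}^{3/4}.
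\]
By Young's inequality we obtain a bound independent of $t_0$. So $tu\in L^4W^{2,4}$, and $t\partial_tu$ and $t\,v\cdot\nabla u$ lie in $L^4L^4$. The lemma follows from \eqref{mom} and \eqref{GN}.
\end{proof}

\subsection{The relative flow}

Let $v_1,v_2$ be two solutions with the same data. Set $\kappa_i=\nabla v_i\circ X_i$ and $U=\|\nabla u_1\|_\infty+\|\nabla u_2\|_\infty$. Let $\varepsilon\in(0,\epsilon_0/2]$ be a number to be fixed later. We work on an interval $(0,t_1)$, $t_1\le1$, so short that
\begin{equation}\label{U}
\|t^{3/4}U\|_{L^4(0,t_1)}\le\varepsilon .
\end{equation}

If $t_1$ is small enough, then
\begin{equation}\label{Lp}
\exp\int_0^{t_1}(|\kappa_1|+|\kappa_2|)\,dt\in L^{16}(\Omega).
\end{equation}
For the contribution of $z_i$, this follows from \eqref{exp} and Jensen's inequality in time. For that of $u_i$, let $\mathfrak q=\int_0^{t_1}|\nabla u_i\circ X_i|^2dt\in L^1(\Omega)$. Split the time integral at $t_1/(1+\mathfrak q)$ and use \eqref{U} on the second part. This gives
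\[
\int_0^{t_1}|\nabla u_i\circ X_i|\,dt\le1+(\log(1+\mathfrak q))^{3/4},
\]
and the exponential of the right-hand side lies in every $L^p$, $p<\infty$.

Define $\Phi=X_2(t)\circ X_1(t)^{-1}$ and $M=F_2(t,0)F_1(t,0)^{-1}$. We identify the label $a$ with the point $x=X_1(t,a)$, and we write $\tilde f=f\circ\Phi$. Thus $\kappa_1=\nabla v_1$ and $\kappa_2=\widetilde{\nabla v_2}$. By \eqref{Lp}, $\delta:=M-\Id$ is bounded in $L^\infty_tL^8$. Since $\det M=1$ and $d=2$, we have $|M^{-1}-\Id|=|\delta|$.

For $f\in W^{1,4}$, the chain rule holds:
\[
\nabla\tilde f=\widetilde{\nabla f}\,M,\qquad\nabla(f\circ\Phi^{-1})\circ\Phi=\nabla f\,M^{-1},
\]
and zero boundary values are preserved. To see this, approximate $v_i$ by the Lipschitz fields $\mathcal Z\sigma_i^n+\one_{t>1/n}u_i$, where $\sigma_i^n$ is a spatial mollification of $\sigma_i$. These fields converge in $L^2H^1$ and satisfy \eqref{Lp} uniformly. By (T1), their flows and the matrices $M^n$ converge in measure. Hence $M^n\to M$ in $L^8$, and the chain rule passes to the limit.

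\subsection{Velocity estimate}

Set $w=\tilde v_2-v_1$. For almost every $t$ it belongs to $W_0^{1,4}$, and
\[
\nabla w=\kappa_2-\kappa_1+\kappa_2\delta,\qquad\dv w=\operatorname{tr}(\kappa_2\delta).
\]
By Lemma \ref{lem:v}, $v_i$ belongs to $W^{1,4}$ in $(t,x)$ away from $t=0$. So we may differentiate $v_i\circ X_i$ in time. With $a_i=\partial_tv_i+v_i\cdot\nabla v_i$, we get $\partial_tw+v_1\cdot\nabla w=\tilde a_2-a_1$, that is,
\begin{equation}\label{wt}
\partial_tw=\widetilde{\partial_tv_2}-\partial_tv_1+\kappa_2(w-\delta v_1).
\end{equation}
In particular $\partial_tw\in L^2L^2$ away from $t=0$.

\medskip\noindent\textbf{Correction of the divergence.} Let $b\in H_0^1$ solve the Stokes problem with zero force and $\dv b=\dv w$. Set $\varphi=w-b$. For a field $f$, let $\pi_f$ be the pressure of the Stokes problem with force $f$ and zero divergence. Integration by parts gives $\int b\cdot f=\int w\cdot\nabla\pi_f$. So $b=\mathcal Pw$, where $\mathcal P$ is the adjoint of $f\mapsto\nabla\pi_f$. By (T2), $\mathcal P$ is bounded on every $L^p$, $1<p<\infty$. It annihilates the fields orthogonal to all gradients.

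The field $\partial_tv_1$ is of this kind. So is $M^{-1}\widetilde{\partial_tv_2}$, because $\int M^{-1}\widetilde{\partial_tv_2}\cdot\nabla\psi=\int\partial_tv_2\cdot\nabla(\psi\circ\Phi^{-1})=0$. Hence \eqref{wt} gives
\[
\partial_tb=\mathcal P\big[(\Id-M^{-1})\widetilde{\partial_tv_2}+\kappa_2(w-\delta v_1)\big].
\]
Define
\[
\mathcal R=\|\tilde\sigma_2-\sigma_1\|_2+\|(1+|\kappa_2|+|\tilde\pi_2|)\,\delta\|_2,\qquad N=\|\partial_tv_2\|_4+\|\nabla\varpi_2\|_4+\|\kappa_2\|_2\|\kappa_2\|_4 .
\]
By Lemma \ref{lem:v}, $tN\in L^4(0,1)$. By (T2), we have $\|\nabla b\|_2\le C\mathcal R$ and $\|b\|_4\le C\|\kappa_2\delta\|_{4/3}\le C\|\kappa_2\|_4\|\delta\|_2$. Therefore
\begin{equation}\label{bt}
\|\partial_tb+v_1\cdot\nabla b\|_{4/3}\le C\big(N\|\delta\|_2+\|\kappa_2\|_2\|\varphi\|_4+\|v_1\|_4\mathcal R\big),
\end{equation}
\begin{equation}\label{kk}
\|\kappa_2-\kappa_1-\nabla\varphi\|_2\le C\mathcal R .
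\end{equation}

\medskip\noindent\textbf{Energy inequality.} Test \eqref{mom} for $v_1$ with $\varphi$, and \eqref{mom} for $v_2$ with $\varphi\circ\Phi^{-1}$. We use $\dv\varphi=0$, which also gives $\int M^T\widetilde{\nabla\varpi_2}\cdot\varphi=\int\nabla\tilde\varpi_2\cdot\varphi=0$. The result is
\begin{align*}
\int(\tilde a_2-a_1)\cdot\varphi={}&-\int\big(\nu(\kappa_2-\kappa_1)+\tilde\sigma_2-\sigma_1\big):\nabla\varphi\\
&-\int(\nu\kappa_2-\tilde\pi_2\Id+\tilde\sigma_2):\nabla\varphi\,(M^{-1}-\Id)+\int\delta^T\widetilde{\nabla\varpi_2}\cdot\varphi .
\end{align*}
The left-hand side equals $\frac12\frac d{dt}\|\varphi\|_2^2+\int(\partial_tb+v_1\cdot\nabla b)\cdot\varphi$. By \eqref{bt} and \eqref{kk},
\[
\frac12\frac d{dt}\|\varphi\|_2^2+\nu\|\nabla\varphi\|_2^2\le C\mathcal R\|\nabla\varphi\|_2+C\|\varphi\|_4\big(N\|\delta\|_2+\|\kappa_2\|_2\|\varphi\|_4+\|v_1\|_4\mathcal R\big).
\]
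We apply $\|\varphi\|_4^2\le C\|\varphi\|_2\|\nabla\varphi\|_2$, Young's inequality and \eqref{kk}:
\[
\frac d{dt}\|\varphi\|_2^2+c\|\kappa_2-\kappa_1\|_2^2\le\alpha_\varepsilon\|\varphi\|_2^2+C\mathcal R^2+C\frac{\varepsilon^2}{t^2}\|\delta\|_2^2,
\]
where $\alpha_\varepsilon=C(\|v_1\|_4^4+\|\kappa_2\|_2^2+\varepsilon^{-4}t^4N^4)$ is integrable on $(0,1)$. We shrink $t_1$ so that $\int_0^{t_1}\alpha_\varepsilon\le1$.

As $t\to0$ we have $v_i(t)\to v_0$ in $L^2$ and $\Phi\to\mathrm{id}$ in measure. So $\|\varphi\|_2\le C\|w\|_2\to0$. Multiply the last inequality by $2^{-t/h}\exp(-\int_0^t\alpha_\varepsilon)$, where $h>0$, and integrate. In the Lagrangian variable $a$, with
\[
y=|\tilde\sigma_2-\sigma_1|+|\delta|,\qquad\Xi=|\widetilde{\nabla z_2}|+|\tilde\pi_2|,
\]
we obtain
\begin{equation}\label{D}
\mathcal D:=\int_0^{t_1}2^{-t/h}\|\kappa_2-\kappa_1\|_2^2\,dt\le C\int_0^{t_1}\!\!\int_\Omega2^{-t/h}\Big(1+U+\frac\varepsilon t+\Xi\Big)^2y^2\,da\,dt .
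\end{equation}
The constant $C$ depends only on $\Omega,\nu,\lambda,L$, and $\mathcal D$ is finite.

\subsection{End of the proof}

Take $h\le\varepsilon$ with $t_1/h$ an integer. From now on $J_k$ and $\ell_k$ refer to the partition \eqref{part} of step $h$, restricted to the intervals contained in $(0,t_1]$. Put $k_+=\max(k,0)$. On $J_k$, the weight $2^{-t/h}$ lies between $\frac142^{-k_+}$ and $2^{-k_+}$. By \eqref{U}, and because $\ell_k\le\varepsilon$ and $t\ge\ell_k$ on $J_k$,
\begin{equation}\label{Uk}
\int_{J_k}U\le\varepsilon,\qquad\int_{J_k}\Big(1+U+\frac\varepsilon t\Big)^2\le\frac{C\varepsilon^2}{\ell_k}.
\end{equation}
Let $\mathcal B_k$ be the set of labels $a$ such that $\int_{J_j}|\nabla z_i\circ X_i|\,dt>\epsilon_0/2$ for some $j\le k$ and some $i\in\{1,2\}$. For $t\in J_k$, let $\mathcal E(t)=\mathcal B_k\cup\{\Xi(t)>\varepsilon/\ell_k\}$.

\medskip\noindent\textbf{Contribution of $\mathcal E(t)$.} By \eqref{exp} and the inequalities of Jensen and Chebyshev,
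\[
|\mathcal E(t)|\le C\sum_{j\le k}e^{-c_\varepsilon/\ell_j}\le C_\varepsilon(1+k_+)e^{-c_\varepsilon/\ell_k}.
\]
The functions $y$ and $\Xi$ are bounded in $L^\infty_tL^8$, so $\int_{\mathcal E(t)}(1+\Xi)^2y^2\le C'|\mathcal E(t)|^{1/2}$. By \eqref{Uk}, these sets contribute to the right-hand side of \eqref{D} at most
\[
C'\sum_k2^{-k_+}(1+k_+)\,\ell_k^{-1}e^{-c_\varepsilon/(2\ell_k)}\le C'e^{-c'/h}.
\]
Here $C'$ and $c'>0$ do not depend on $h$.

\medskip\noindent\textbf{Contribution of the complement.} Let $a\notin\mathcal B_k$. By \eqref{Uk}, $\int_{J_j}|\kappa_i|\le\epsilon_0$ for all $j\le k$. Set $y_k=\sup_{J_k}y$ and $D_j=\|\kappa_1-\kappa_2\|_{L^2(J_j)}$. Proposition \ref{prop:key}(ii) bounds the stress part of $y$. The bound \eqref{FF} does the same for $\delta$, since we may assume $e^{2\epsilon_0}\le\Lambda$. Thus
\[
y_k\le C\sum_{j\le k}\Lambda^{k-j}\ell_j^{1/2}D_j .
\]
As $2^{-k_+}\ell_k^{-1}=2^{-k}h^{-1}$ for all $k$, this reads
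\[
2^{-k_+/2}\ell_k^{-1/2}y_k\le C\sum_{j\le k}2^{-(k-j)/4}\,2^{-j_+/2}D_j .
\]
Outside $\mathcal E(t)$ we have $\Xi\le\varepsilon/\ell_k$. By \eqref{Uk} and Young's inequality for convolutions, this contribution is at most
\[
C\varepsilon^2\int_\Omega\sum_k\one_{a\notin\mathcal B_k}2^{-k_+}\ell_k^{-1}y_k^2\,da\le C\varepsilon^2\int_\Omega\sum_j2^{-j_+}D_j^2\,da\le C\varepsilon^2\mathcal D .
\]
Here $C$ depends only on $\Omega,\nu,\lambda,L$.

\medskip\noindent\textbf{Conclusion.} We fix $\varepsilon$ so that $C\varepsilon^2\le\frac12$. This determines $t_1$, and \eqref{D} gives $\mathcal D\le2C'e^{-c'/h}$. With $t'=\min(t_1,c')$,
\[
\int_0^{t'}\|\kappa_2-\kappa_1\|_2^2\,dt\le2C'(2/e)^{c'/h}\longrightarrow0\qquad\text{as }h\to0 .
\]
So $\kappa_1=\kappa_2$ on $(0,t')$. Then $\delta=0$ and $\nabla w=0$, hence $w=0$. This means $\partial_tX_1=\partial_tX_2$. Therefore $X_1=X_2$ and $v_1=v_2$ on $[0,t']$. \qed

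\section{Proof of the regularity result: Theorem \ref{th:reg}}\label{sec:reg}

\subsection{Local existence}

Suppose that $t+\|v\|_{L^2(0,t;W^{2,q})}\le R$. Then the flow is bi-Lipschitz and $\|\kappa\|_{L^2(0,t)}\le C_R$ on every trajectory. Let $\mathfrak g$ be associated with $\Sigma_0$, and let $\mathfrak h(\rho)$ be associated with $\nabla v(\rho)$ by (T4). Apply \eqref{crude} to the trajectories through two points $x,x'$ at time $t$. It shows that the Eulerian state $\Sigma(t)$ is controlled by the function
\[
X(t,a)\mapsto C_R\big(\mathfrak g(a)+\|\mathfrak h(\cdot,X(\cdot,a))\|_{L^2(0,t)}\big).
\]
Since $q\ge2$, Minkowski's inequality and (T4) give
\begin{equation}\label{Sq}
\|\sigma[v](t)\|_{W^{1,q}}+[\Sigma(t)]_q\le C_R(1+[\Sigma_0]_q).
\end{equation}

We have $\mathscr D^r_q\subset W^{1,q}\subset L^\infty$. So (T3) and a contraction give $t_1,R_1>0$, depending on $\|v_0\|_{\mathscr D^r_q}$, with the following property. If $t\le t_1$ and $\|\dv\sigma\|_{L^r(0,t;L^q)}\le1$, then \eqref{sys:v} has a solution with $\|v\|_{E(t)}\le R_1$. It is the only Leray-Hopf solution.

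Now consider the scheme \eqref{delay}. If $\|v^n\|_{E(k/n)}\le R_1$, then \eqref{Sq} bounds $\sigma^n$ in $W^{1,q}$ up to time $(k+1)/n$. If $t_1$ is small enough, the norm of $\dv\sigma^n$ in $L^rL^q$ is therefore at most $1$ up to time $\min((k+1)/n,t_1)$. By induction, $\|v^n\|_{E(t_1)}\le R_1$. The limit obtained in Section \ref{sec:ex} is then a strong solution on $[0,t_1]$. The time $t_1$ depends only on a bound for $\|v_0\|_{\mathscr D^r_q}+[\Sigma_0]_q$.

\subsection{Weak-strong uniqueness}

Let $v_1$ be strong and $v_2$ weak, with the same data. Set $w=v_2-v_1$ and $e(t)=\|\nabla w\|_{L^2(0,t;L^2)}$. Let $p=2q/(q-2)$, so that $H^1\subset L^p$. Since $\nabla v_1\in L^1L^\infty$, Gronwall's lemma gives
\[
\|X_2(t)-X_1(t)\|_p\le C\int_0^t\|w\|_p\le Ce(t).
\]
By (T4), $\|f\circ X_2-f\circ X_1\|_2\le C\|f\|_{W^{1,q}}e(t)$. Taking $f=\nabla v_1$, we get $\|\kappa_2-\kappa_1\|_{L^2(0,t;L^2)}\le Ce(t)$.

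The constant of Corollary \ref{cor:one} is uniform in $a$, because it depends only on $\kappa_1$. This corollary and the choice $f=\sigma_1$ give $\|\sigma_2(t)-\sigma_1(t)\|_2\le Ce(t)$. The usual relative energy inequality now reads
\[
\|w(t)\|_2^2+\nu e(t)^2\le C\int_0^t\big(\|\nabla v_1\|_\infty\|w\|_2^2+e^2\big).
\]
Hence $w=0$. In particular there is a maximal strong solution, defined on an interval $[0,t^\star)$.

\subsection{A continuation criterion}

\begin{lemma}\label{lem:cont}
If $t^\star<\infty$, then $\sup_{t<t^\star}\|v(t)\|_q=\infty$.
\end{lemma}

\begin{proof}
Assume that $\|v\|_q$ is bounded, and write $v=z+u$ as in \eqref{u}. Then $\|v\cdot\nabla v\|_q\le C(1+\|u\|_{W^{1,\infty}})$. Also $\|u\|_{W^{1,\infty}}\le\varepsilon\|u\|_{W^{2,q}}+C_\varepsilon$ for every $\varepsilon>0$, by compactness of the embedding. By \eqref{zt} and (T5), for $t<t^\star$,
\[
\|\partial_tz\|_{L^2(t^\star/2,t;L^q)}\le C+C\|u\|_{L^2(t^\star/2,t;W^{1,q})}.
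\]
So (T3) gives $u\in L^2(t^\star/2,t^\star;W^{2,q})$. Choose $h_0\le t^\star/4$ such that $\int_J\|\nabla u\|_\infty\le\epsilon_0/2$ for all intervals $J\subset(t^\star/2,t^\star)$ of length at most $h_0$.

Let $3t^\star/4<t_0<\bar t<t^\star$ and $Z=e+\sup_{[0,\bar t]}\|\sigma\|_{W^{1,q}}$. Set
\[
1/h=1/h_0+C_0\log Z .
\]
By \eqref{exp}, we can fix $C_0$ so that $h\|\nabla z\|_\infty\le\epsilon_0/2$ on $[0,\bar t]$. Then $\int\|\nabla v\|_\infty\le\epsilon_0$ on each interval $[t_0+kh,t_0+(k+1)h]\cap[0,\bar t]$, $k\ge-1$. During each of these intervals, the distance between two trajectories changes at most by a fixed factor. We apply Proposition \ref{prop:key}(i) to two trajectories and use (T4), as for \eqref{Sq}. For $t\in[t_0,\bar t]$ this gives
\[
\|\sigma(t)\|_{W^{1,q}}\le Ce^{C_1(t-t_0)/h}\big(1+[\Sigma(t_0)]_q\big)+C\int_{t_0}^te^{C_1(t-\rho)/h}\|v(\rho)\|_{W^{2,q}}\,d\rho .
\]
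The constants $C_0$ and $C_1$ do not depend on $t_0$ or $\bar t$. By (T2), $\|v\|_{W^{2,q}}\le C\|\sigma\|_{W^{1,q}}+\|u\|_{W^{2,q}}$. Gronwall's lemma then yields
\[
Z\le C(t_0)\,Z^{C_0C_1(t^\star-t_0)},
\]
with $C(t_0)$ independent of $\bar t$. We choose $t_0$ so that the exponent is at most $\frac12$. Then $Z$ is bounded independently of $\bar t$, and $\sigma\in L^\infty(0,t^\star;W^{1,q})$.

Since $\|v\cdot\nabla v\|_q\le\varepsilon\|v\|_{W^{2,q}}+C_\varepsilon$, (T3) gives $v\in E(t^\star)$. With \eqref{Sq}, it follows that $\|v(t)\|_{\mathscr D^r_q}+[\Sigma(t)]_q$ is bounded on $[0,t^\star)$. Local existence then extends the solution beyond $t^\star$, a contradiction.
\end{proof}

\subsection{End of the proof}

Suppose that $t^\star<\infty$ and $v\in L^n(0,t^\star;L^p)$, with $\frac2n+\frac dp=1$ and $d<p<\infty$. If $d=2$, this always holds with $n=p=4$. Since $\sigma$ is bounded, Duhamel's formula and (T3) give
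\begin{equation}\label{duh}
\|v(t)\|_q\le C(t_0)+C\int_{t_0}^t(t-\rho)^{-\frac12-\frac d{2p}}\|v\|_p\|v\|_q\,d\rho,\qquad t_0<t<t^\star .
\end{equation}
Let $j<\infty$ be large. By the Hardy-Littlewood-Sobolev inequality, the norm of the last term in $L^j(t_0,t)$ is at most $C\|v\|_{L^n(t_0,t^\star;L^p)}\|v\|_{L^j(t_0,t;L^q)}$. It can be absorbed if $t_0$ is close to $t^\star$. So $v\in L^j(0,t^\star;L^q)$ for all $j<\infty$.

Inequality \eqref{duh} also holds with $p=q$, and $\frac12+\frac d{2q}<1$. By H\"older's inequality, $\|v\|_q$ is therefore bounded. This contradicts Lemma \ref{lem:cont}, and proves (i) and (ii).

For (iii), let $V(t)=\nu^{-1}\sup_{[0,t]}\|v\|_q$. Duhamel's formula and the exponential decay in (T3) give
\[
V(t)\le C\big(\nu^{-1}\|v_0\|_q+\nu^{-2}\lambda\big)+CV(t)^2,\qquad C=C(\Omega,q,L).
\]
Under the smallness condition, the continuous function $V$ stays bounded. Lemma \ref{lem:cont} then gives $t^\star=\infty$. \qed

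\section{Conclusion and open problems}

In dimension two, the Doi-Edwards model is globally well posed in the energy class, with or without a boundary, and it propagates regularity. This answers the first question in the conclusion of \cite{Ch}. Three questions remain open.

\begin{itemize}
\item In dimension three we prove neither the uniqueness of weak solutions nor global regularity at large Reynolds number. For $\lambda=0$ these are questions about the Navier-Stokes equations, for which non-uniqueness of Leray-Hopf solutions in $\R^3$ has been announced \cite{HWY}. We therefore do not expect Theorem \ref{th:un} to extend, but we have no counterexample with $\lambda>0$.
\item In dimension two, the energy equality and the bound on $\sigma$ show that $\|v(t)\|_2$ is bounded on $(0,\infty)$. We do not know whether every solution tends to rest, since we know no decreasing free energy for \eqref{sys}.
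\item All our results on the coupled system require $\nu>0$. The pure melt, with $\nu=0$, is not covered.
\end{itemize}

\end{document}
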